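# THE PROBABILITY THAT A PERMUTATION IS HEAPABLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence is heapable if its elements can be attached one at a time, as leaves, to a growing binary min-heap. Byers, Heeringa, Mitzenmacher and Zervas asked for the probability $p_n$ that a random permutation of length $n$ is heapable. We prove that
$$p_n=n^{-\log_2\ln n+\psi(\log_2\ln n)}\,e^{O((\ln\ln n)^3)},$$
where $\psi$ is a continuous function of period 1 that varies by less than $0.09$. It follows that the exponential generating function of heapable permutations satisfies no algebraic differential equation. The same method gives the extreme lower tail of the number of heaps needed to hold a random permutation, and a central limit theorem for this number. We also settle the Erdős–Szekeres problem for heaps: every sequence of $n$ distinct numbers has an increasing or decreasing heapable subsequence of length $(1-o(1))\,n/\log_2 n$, and the constant 1 is best possible.

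## 1. Introduction

Byers, Heeringa, Mitzenmacher and Zervas [6] introduced heapable sequences as a branching analogue of increasing sequences. Each element after the first must become the child of an earlier and smaller element, and no element may have more than two children. Thus $1,4,2,3$ is heapable and $1,4,3,2$ is not. In the hiring model of [6], a sequence of candidates is heapable when all of them can be hired, with each new employee reporting to someone stronger and nobody supervising more than two people.

A random permutation has a heapable subsequence containing almost all of its elements [6], and it can be partitioned into logarithmically many heaps [4]. This paper addresses three further questions.

- How likely is it that the whole permutation is heapable? This is one of the four basic questions with which [6] opens.
- What is the distribution of the least number of heaps that hold a random permutation? This was asked by Istrate and Bonchiş [11].
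- How long a min-heap or max-heap must every sequence contain? An upper bound of $O(n/\log n)$ is given in [6], where its tightness is left open.

**1.1. Overview of Results.** Our main result, Theorem 1, is the formula for $p_n$ in the abstract. It shows that $p_n$ decays faster than every power of $n$, and it determines the exponent up to an additive $o(1)$.

The reason for the formula is as follows. View the permutation as a random set of points of unit density in a rectangle of area $n$. Heapability is decided near the hyperbola $xy=1$, which has length $L=\ln n$ in logarithmic coordinates. The root must precede everything along the hyperbola, and this has probability $e^{-L}$. Its two children divide the hyperbola between them, so together they cost another factor $e^{-L}$. The same happens on each of about $\log_2L$ levels. We prove both directions of this recursion and solve it with a Legendre transform.

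Theorem 1 also estimates the probability that $r$ heaps suffice. Corollary 1 rules out the usual kinds of exact formula for $p_n$. Theorem 2 shows that the number of heaps has Gaussian fluctuations of order $\sqrt{\ln n}$. Theorem 3 is the sharp Erdős–Szekeres theorem for heaps.

We do not obtain a closed form for $\psi$, and we do not decide whether it is constant.

**1.2. Previous Work.** The greedy test for heapability is from [6], as are simulations of $p_n$. Chen, Cho, Tutuncu-Macias and Tzolov [8] give methods for computing the numbers $n!\,p_n$ (OEIS A336282). To our knowledge, the order of magnitude of $\ln p_n$ was not known.

Istrate and Bonchiş [11] extended the greedy algorithm to optimal partitions into heaps. Basdevant, Gerin, Gouéré and Singh [4] proved that the expected number of heaps is asymptotic to $c\ln n$ for a constant $c\in(1,2]$, and Basdevant and Singh [5] proved almost sure convergence. For partitions into increasing subsequences, the fluctuations follow the Tracy–Widom law [2].

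We use the Poisson embedding of [4], which follows Hammersley and Aldous–Diaconis [1]. We also use two observations from [4]: greedy trees do not cross, and small elements do not affect how the greedy algorithm arranges larger ones. Lemma 1 is a form of the matching characterization of Balogh et al. [3]. Algorithms for the longest heapable subsequence, studied for example in [7], play no role here.

## 2. Definitions

We identify a sequence of distinct numbers with a finite set of points $(x,y)$, where $x$ is *time* and $y$ is *value*. A point *precedes* another if it is both earlier and smaller. A *heap* is a binary tree of points in which every parent precedes its children. Each node provides two *slots* for children, and the value of a slot is the value of that node. A heap with $k$ nodes has $k+1$ free slots.

Let $R(S)$ be the least number of heaps into which $S$ can be partitioned, with $R(\emptyset)=0$. This number is subadditive over disjoint unions. It is unchanged when the axes are rescaled or exchanged. It does not increase when $S$ is intersected with a rectangle $[0,a]\times[0,b]$, since the ancestors of a surviving point survive.

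The *greedy algorithm* reads $S$ in time order. It places each point in the free slot of largest value below that point, or starts a new heap if there is no such slot. It uses exactly $R(S)$ heaps [11].

Let $R_n$ be the value of $R$ on a uniform permutation of length $n$, so that $p_n=\mathbb P(R_n\le1)$. Let $\Pi$ be a Poisson process of unit intensity in the plane, and let $X(t)$ be the value of $R$ on the points of $\Pi$ in a rectangle of area $t$. Unless stated otherwise, this rectangle is $[0,t]\times[0,1]$. Put
$$P_r(t)=\mathbb P(X(t)\le r).$$
The variable $X(t)$ has the law of $R_\nu$, where $\nu$ is Poisson with mean $t$. Hence $P_r$ is positive, continuous and non-increasing.

We use the Mecke formula [12]: the expected sum of $g(z_1,\dots,z_k;\Pi)$ over ordered $k$-tuples of distinct points of $\Pi$ equals $\int\mathbb E\,g(z_1,\dots,z_k;\Pi\cup\{z_1,\dots,z_k\})\,dz_1\cdots dz_k$.

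We write $\lg$ for $\log_2$. Implied constants are absolute, and "large" means larger than an absolute constant.

## 3. Heapable Sequences

**Theorem 1.** *There is a concave function $\Phi:(0,\infty)\to\mathbb R$ satisfying $\Phi(2L)=2\Phi(L)-2L$ such that, with $L=\ln n$,*
$$\ln p_n=\Phi(L)+O(\ln^3L).$$
*More generally, uniformly for integers $1\le r\le L$,*
$$\ln\mathbb P(R_n\le r)=r\,\Phi(L/r)+O(r\ln^3L).$$

Define $\psi$ by $\Phi(L)=-L\lg L+L\,\psi(\lg L)$. The functional equation says exactly that $\psi$ has period 1, which gives the formula in the abstract. Comparing $\Phi$ with its chord on $[L,2L]$ gives
$$\psi(w+\lg\lambda)\ge\psi(w)-(2-2/\lambda-\lg\lambda)\qquad(1\le\lambda\le2).$$
The expression in parentheses is below $0.087$, so $\max\psi-\min\psi<0.09$.

### 3.1. Antichains and a tail bound

For $A\subseteq S$, let $A^-$ be the set of points of $S$ that precede some point of $A$.

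**Lemma 1.** *$R(S)$ is the maximum of $|A|-|A^-|$ over antichains $A\subseteq S$. In particular, adding one point changes $R$ by at most 1.*

*Proof.* A partition into $r$ heaps is a matching of $|S|-r$ points to slots of points that precede them. The defect form of Hall's theorem gives $R(S)=\max_{D\subseteq S}(|D|-2|D^-|)$. Replacing $D$ by $D\cup D^-$ leaves $D^-$ unchanged, so we may assume $D^-\subseteq D$. Then $D$ is the disjoint union of its set $A$ of maximal points and $A^-=D^-$, and $|D|-2|D^-|=|A|-|A^-|$.

A new point can form a heap by itself, and it enlarges any $A^-$ by at most one. This gives the last assertion. ∎

**Lemma 2.** *For $t\ge1$, $\ \mathbb E\,2^{X(t)}\le(et)^4$.*

*Proof.* By Lemma 1, $2^{X(t)}\le\sum_A2^{|A|-|A^-|}$. Write an antichain as $(x_i,y_i)_{i\le k}$, with $x_1>\dots>x_k$ and $0=y_0<y_1<\dots<y_k$. The region preceding it has area $\sum_ix_i(y_i-y_{i-1})$. By the Mecke formula, the expected sum is
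$$\sum_{k\ge0}2^k\int\exp\Big(-\tfrac12\sum_ix_i(y_i-y_{i-1})\Big)\,dx\,dy.$$
Integrating each gap $y_i-y_{i-1}$ over $[0,1]$ gives at most $\min(1,2/x_i)$. Also $\int_0^t\min(1,2/x)\,dx\le2+2\ln t$. So the expected sum is at most $\sum_k2^k(2+2\ln t)^k/k!=(et)^4$. ∎

**Lemma 3.** *For $t\ge2$, $\ P_1(t)\ge\exp(-O(\ln^2t))$.*

*Proof.* Let $k=\lceil4\lg(et)\rceil+1$. The strips $\{x\le1\}$ and $\{y\le1/t\}$ each have area 1, and their intersection has area $1/t$. With probability at least $e^{-2}t^{-k}/k!^2$, their union contains exactly $k$ points, which lie in the intersection and form an increasing sequence. Independently, by Lemma 2, the other points need at most $k$ heaps with probability at least $1/2$. The roots of these heaps fit in the free slots of the increasing sequence. ∎

### 3.2. Splitting and joining heaps

We first relate one heap to two.

**Lemma 4.** *As $t\to\infty$, $\ P_1(t)=(1+o(1))P_2(t)/t$.*

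*Proof.* Let $q_m=\mathbb P(R_m\le2)$. A nonempty permutation is heapable exactly when it starts with its minimum and the rest needs at most two heaps. Hence $p_{m+1}=q_m/(m+1)$, and
$$P_1(t)=e^{-t}+t\,\mathbb E\big[q_\nu/(\nu+1)^2\big],\qquad P_2(t)=\mathbb E\,q_\nu .$$
We have $|\nu-t|\le t^{2/3}$ except with probability $\exp(-\Omega(t^{1/3}))$. This probability and $e^{-t}$ are both $o(P_2(t)/t^2)$, by Lemma 3. ∎

The next lemma says that the first greedy heap and the remaining heaps occupy nearly disjoint rectangles.

**Lemma 5 (splitting).** *For $L\ge0$ and $r\ge1$,*
$$P_{r+1}(e^L)\le e^2\sum_{j=0}^{\lfloor L\rfloor}P_1(e^j)\,P_r(e^{L-j-1}).$$

*Proof.* Run the greedy algorithm in $[0,e^L]\times[0,1]$. Let $\theta(x)$ be the lowest value of a free slot of the first heap just before time $x$. Set $\theta=0$ up to and including the first arrival.

By induction, all free slots of the other heaps lie below $\theta$. Indeed, a point above $\theta$ takes a slot of the first heap and creates slots above $\theta$. A point below $\theta$ cannot join the first heap, and it creates slots below $\theta$. This also shows that $\theta$ is non-decreasing, and that $(x,y)$ joins the first heap exactly when $y>\theta(x)$.

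Let $j$ be the largest integer in $[0,L]$ with $\theta(e^j)\le e^{-j}$. It exists because $\theta\le1$. Define
$$W_1=[0,e^j]\times[0,1],\qquad B_1=W_1\cap\{y\le e^{-j}\},$$
$$W_2=[0,e^L]\times[0,e^{-j-1}],\qquad B_2=W_2\cap\{x\le e^{j+1}\}.$$
Every point in $V_1=W_1\setminus B_1$ belongs to the first heap. By the maximality of $j$, no point in $V_2=W_2\setminus B_2$ does.

Suppose that $X(e^L)\le r+1$. Restrict the first heap to $W_1$ and the other heaps to $W_2$. We obtain disjoint sets $S_i\subseteq\Pi\cap B_i$ with
$$R((\Pi\cap V_1)\cup S_1)\le1,\qquad R((\Pi\cap V_2)\cup S_2)\le r.$$

Now fix $j$ and count such pairs $(S_1,S_2)$. The regions $V_1$, $V_2$ and $B_1\cup B_2$ are pairwise disjoint. Put $r_1=1$ and $r_2=r$, and let $|\cdot|$ denote area. By the Mecke formula, the expected number of pairs is
$$\prod_{i=1}^2\ \sum_{k\ge0}\frac1{k!}\int_{B_i^k}\mathbb P\big(R((\Pi\cap V_i)\cup\{z_1,\dots,z_k\})\le r_i\big)\,dz=\prod_{i=1}^2e^{|B_i|}P_{r_i}(|W_i|).$$
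Since $|B_i|\le1$, summing over $j$ proves the lemma. ∎

For the converse, we show that points far from the hyperbola can be attached without starting new heaps.

**Lemma 6 (absorption).** *Consider $\Pi$ in a rectangle $[0,a]\times[0,b]$ of area $t\ge1$. Fix a location $(x_0,y_0)$ in it, and let $\kappa=x_0y_0$. Let $S$ be the set of points with time at most $x_0$. Let $J$ be the set of points in a fixed subrectangle of $(x_0,a]\times(y_0,b]$. Then $R(S\cup J)\le R(S)$, except with probability at most $3(et)^4e^{-\kappa/8}$.*

*Proof.* Let $U$ be the set of points of $S$ above $y_0$, and call the other $k$ points of $S$ low. Run the greedy algorithm on $S$. Low points never take slots of $U$, and a point of $U$ takes a slot of $U$ whenever it can. So the slots of $U$ evolve as in the greedy algorithm on $U$ alone, and at most $R(U)$ points of $U$ take low slots.

There are $2k$ low slots, and at most $k$ of them are taken by low points. Thus at least $k-R(U)$ remain free, and each of them can accept any point of $J$. It therefore suffices that $k\ge R(U)+R(J)$.

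The variable $k$ is Poisson with mean $\kappa$, so $\mathbb P(k<\kappa/2)\le e^{-\kappa/8}$. By Lemma 2, each of $R(U)$ and $R(J)$ exceeds $\kappa/4$ with probability at most $(et)^42^{-\kappa/4}\le(et)^4e^{-\kappa/8}$. ∎

**Lemma 7 (joining).** *If $t\ge1$ and $t_1t_2=\kappa t$, then*
$$P_{r+r'}(t)\ge P_r(t_1)P_{r'}(t_2)-3(et)^4e^{-\kappa/8}.$$

*Proof.* If $t_1\ge t$ or $t_2\ge t$, this follows from monotonicity. Otherwise take $(x_0,y_0)=(t_1,t_2/t)$. Partition the points into the set $S$ of those up to time $x_0$, the set $S'$ of later points below $y_0$, and the set $J$ of later points above $y_0$. The sets $S$ and $S'$ are independent, and they come from rectangles of area $t_1$ and at most $t_2$. Outside the exceptional event of Lemma 6, $X(t)\le R(S)+R(S')$. ∎

### 3.3. Solving the recursion

For real $L$ and $s\ge0$, put
$$f(L)=\ln P_1(e^L),\qquad \Lambda(s)=\sup_{L\in\mathbb R}\big(f(L)+sL\big).$$
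The function $f$ is continuous and negative, and $\Lambda$ is convex. In Lemma 5 with $r=1$, each term satisfies $f(j)+f(L-j-1)\le2\Lambda(s)-s(L-1)$. Together with Lemma 4, this gives
$$f(L)+(s+1)L\le2\Lambda(s)+s+2\ln L\qquad(L\text{ large},\ s\ge0).\tag{1}$$

Next let $u,v\ge0$, with $m=u+v$ large. Apply Lemma 7 with $r=r'=1$, $t_1=e^u$, $t_2=e^v$ and $\kappa=m^3$. By Lemma 3, the subtracted term is at most half of the product. Lemma 4 then gives
$$f(m-3\ln m)\ge f(u)+f(v)-m.\tag{2}$$

Call $u$ *optimal for $s$* if $f(u)+su=\Lambda(s)$. Substituting such a $u$ in the definitions of $\Lambda(s\pm1)$ shows that, for $s\ge1$,
$$\Lambda(s)-\Lambda(s-1)\le u\le\Lambda(s+1)-\Lambda(s).\tag{3}$$

**Claim 1.** *$\Lambda$ is finite. There is a convex function $\Lambda_*$ on $\mathbb R$ with $\Lambda_*(s+1)=2\Lambda_*(s)$ and $\Lambda_*(s)=\Theta(2^s)$, such that $\Lambda(s)=\Lambda_*(s)+O(s^2)$ as $s\to\infty$.*

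*Proof.* We have $\Lambda(0)=0$ and $\Lambda\ge f(0)$. The function $2\ln L-L/2$ is bounded above, and values of $L$ that are not large contribute only $O(s+1)$ to the supremum. So (1) gives $\Lambda(s+\frac12)\le2\Lambda(s)+O(s+1)$. Hence $\Lambda(s)=O(4^s)$.

For $s>0$, the function $f(L)+sL$ therefore tends to $-\infty$ in both directions, so optimal points exist. They tend to infinity with $s$, because $su\ge\Lambda(s)\ge f(L)+sL$ for every fixed $L$. By (3), they satisfy $\ln u=O(s)$.

Let $s$ be large. Applying (1) at a point optimal for $s+1$ gives $\Lambda(s+1)\le2\Lambda(s)+O(s)$. Applying (2) with $u=v$ optimal for $s$ gives
$$\Lambda(s+1)\ge2\Lambda(s)-3(s+1)\ln(2u)\ge2\Lambda(s)-O(s^2).$$
Therefore
$$\Lambda_*(s)=\lim_{j\to\infty}2^{-j}\Lambda(s+j)$$
exists for every real $s$, and $\Lambda(s)=\Lambda_*(s)+O(s^2)$. The function $\Lambda_*$ is convex and nonnegative, and it doubles when $s$ increases by 1. It is non-decreasing, because $\Lambda$ is so for large $s$. Thus it is either $\Theta(2^s)$ or identically zero.

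To exclude the second case, fix a large $u_0$ and let $u_{j+1}=2u_j-3\ln(2u_j)$. The total decrease of $2^{-j}u_j$ is $O(\ln u_0)$, so $2^{j-1}u_0\le u_j\le2^ju_0$. By (2) and induction, $f(u_j)\ge2^j(f(u_0)-ju_0)$. Hence
$$\Lambda(3j)\ge2^j\big(f(u_0)+ju_0/2\big),$$
and $\Lambda(s)$ is not $O(s^2)$. ∎

For $L>0$, define
$$\Phi(L)=\min_{s\in\mathbb R}\big(\Lambda_*(s)-sL\big).$$
This function is concave. Replacing $s$ by $s+1$ shows that $\Phi(2L)=2\Phi(L)-2L$. Since $\Lambda_*(s)=\Theta(2^s)$, the minimum is attained at some $s=\lg L+O(1)$. In particular, the slopes of $\Phi$ on $[1,2L]$ are $O(\ln L)$ for large $L$. Using the minimizing $s$ in the inequality $f(L)\le\Lambda(s)-sL$, we get
$$f(L)\le\Phi(L)+O(\ln^2L).\tag{4}$$

We do not know that $f$ is concave, so the matching lower bound needs an argument. We join a piece of optimal length to a remainder, and treat the remainder recursively.

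**Claim 2.** *For large $L$, $\ f(L)\ge\Phi(L)-O(\ln^3L)$.*

*Proof.* Let $d=\Phi-f$, and let $m>L$ solve $m-3\ln m=L$. Let $s$ be the infimum of those $s'\ge1$ that have an optimal point of size at least $m/2$. By (3), $s$ is large when $L$ is. A limit of optimal points for parameters tending to $s$ is optimal for $s$. So there are points $u^-\le m/2\le u^+$ that are optimal for $s$.

By (3) and Claim 1,
$$(\tfrac12-o(1))\Lambda_*(s)\le u^-\le u^+\le(1+o(1))\Lambda_*(s).$$
Hence $u^+\le3u^-$ and $s=O(\ln L)$. Let $u$ be whichever of $u^-,u^+$ is nearer to $m/2$, and let $v=m-u$. Then $v\in[u^-,u^+]$. Both $u$ and $v$ are at least $m/6$, so $L/6\le v\le0.9L$.

By (4), $\Phi(u^\pm)\ge\Lambda(s)-su^\pm-O(\ln^2L)$. Concavity gives the same inequality at $v$. Now (2) and Claim 1 yield
$$\begin{aligned}
f(L)&\ge f(u)+\Phi(v)-d(v)-m\\
&\ge2\Lambda(s)-(s+1)m-d(v)-O(\ln^2L)\\
&\ge\Lambda_*(s+1)-(s+1)m-d(v)-O(\ln^2L)\\
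&\ge\Phi(m)-d(v)-O(\ln^2L).
\end{aligned}$$
Since $m-L=O(\ln L)$, we have $\Phi(m)=\Phi(L)+O(\ln^2L)$. Thus $d(L)\le d(v)+O(\ln^2L)$. After $O(\ln L)$ iterations the argument lies in a fixed compact subinterval of $(0,\infty)$, where $d$ is bounded. ∎

*Proof of Theorem 1.* We first show that, for large $L$ and $1\le r\le L$,
$$\ln P_r(e^L)=r\,\Phi(L/r)+O(r\ln^3L).\tag{5}$$

For the upper bound, let $s\ge0$ satisfy $\Lambda(s)\ge0$. For every real $L'\le L$,
$$\ln P_r(e^{L'})\le r\Lambda(s)-sL'+(r-1)\big(s+2+\ln(L+1)\big).$$
This is trivial for $L'<0$, and otherwise it follows from Lemma 5 by induction on $r$. If $L/r$ is large, take $L'=L$ and let $s$ be the minimizer defining $\Phi(L/r)$. If $L/r$ is not large, then $r\Phi(L/r)=O(r)$ and the upper bound is trivial.

For the lower bound, let $t_i=L^3e^{iL/r}$ for $1\le i\le r$. Then $t_it_1=L^3t_{i+1}$ and $t_i\le e^{2L}$. Lemmas 3 and 7 give $P_{i+1}(t_{i+1})\ge\frac12P_i(t_i)P_1(t_1)$. Hence
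$$\ln P_r(e^L)\ge\ln P_r(t_r)\ge r\,f(L/r+3\ln L)-r.$$
Claim 2 and the bound on the slopes of $\Phi$ complete the proof of (5).

Finally, $\mathbb P(R_n\le r)$ is non-increasing in $n$. A Poisson variable with mean $n$ is at most $n$ with probability at least $1/2$. One with mean $2n$ is below $n$ with probability at most $e^{-n/4}$. Therefore
$$P_r(2n)-e^{-n/4}\le\mathbb P(R_n\le r)\le2P_r(n).$$
The term $e^{-n/4}$ is negligible by Lemma 3. Increasing $L$ by $\ln2$ changes $r\Phi(L/r)$ by $O(\ln L)$. The theorem follows. ∎

### 3.4. Exact enumeration

The exponential generating function of heapable permutations is $G(z)=\sum_np_nz^n$.

**Corollary 1.** *$G$ satisfies no nontrivial algebraic differential equation over $\mathbb C(z)$. In particular, the numbers of heapable permutations satisfy no linear recurrence with polynomial coefficients.*

*Proof.* By Theorem 1, $p_n$ decays faster than every power of $n$. So $G$ is infinitely differentiable on $[0,1]$, and its Taylor coefficients at 1 are $g_j=\sum_n\binom njp_n$. If $G$ satisfied an algebraic differential equation, this formal Taylor series would satisfy it too.

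Maillet's theorem [13] states that the coefficients of a formal power series solution of such an equation are bounded by $C^{j+1}j!^{\,C}$ for some $C$. However, take the single term $n=\lceil\exp(2^{j/2})\rceil$, and put $L=\ln n$. Then
$$\ln g_j\ge j(L-\ln j)-L\lg L-O(L)=\big(\tfrac12-o(1)\big)\,j\,2^{j/2},$$
a contradiction. A linear recurrence with polynomial coefficients would give a linear differential equation for $G$. ∎

### 3.5. The typical number of heaps

Let $c=\lim_{t\to\infty}\mathbb EX(t)/\ln t$, which exists by [4].

**Theorem 2.** *There is a constant $\sigma>0$ such that $(R_n-c\ln n)/\sqrt{\ln n}$ converges in distribution to a normal law with mean 0 and variance $\sigma^2$.*

The proof rests on an additive version of splitting and joining.

**Lemma 8.** *Let $u,v\ge2$ and $L=u+v$. There is a coupling in which $X(e^L)=X_1+X_2+\Delta$, where $X_1$ and $X_2$ are independent with the laws of $X(e^u)$ and $X(e^v)$, and $\|\Delta\|_2=O(\ln L)$.*

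*Proof.* Partition the points of $\Pi$ in $[0,e^u]\times[0,e^v]$ into four sets: $B$ in the unit square, $V_1$ in $(1,e^u]\times[0,1]$, $V_2$ in $[0,1]\times(1,e^v]$, and the remainder $Q$. Let $B'$ be an independent copy of $B$. Set $X_1=R(B\cup V_1)$ and $X_2=R(B'\cup V_2)$. By Lemma 1, $X_1+X_2$ differs from $R(V_1)+R(V_2)$ by at most $|B|+|B'|$.

The union of an antichain in $V_1$ and an antichain in $V_2$ is an antichain. So Lemma 1 gives
$$X(e^L)\ge R(V_1)+R(V_2)-|B|.$$

Let $\kappa=L^3$. Let $Q_2$ consist of the points of $Q$ with value above $\kappa$. Let $Q_1$ consist of the other points of $Q$ with time after $\kappa$, and let $Q_0$ be the rest. Apply Lemma 6, and apply it again with the axes exchanged. Except with probability $O(e^{4L-L^3/8})$, we get $R(B\cup V_i\cup Q_i)\le R(B\cup V_i)$ for $i=1,2$. In that case
$$X(e^L)\le R(V_1)+R(V_2)+3|B|+R(Q_0).$$
The set $Q_0$ comes from a rectangle of area at most $L^6$, so $\|R(Q_0)\|_2=O(\ln L)$ by Lemma 2. That lemma also gives $\|\Delta\|_4=O(L)$, so the exceptional event contributes $O(1)$ to $\|\Delta\|_2$. ∎

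*Proof of Theorem 2.* Lemma 8 gives $\mathbb EX(e^{2L})=2\,\mathbb EX(e^L)+O(\ln L)$. Dividing by $2^j$ at the $j$th doubling and summing gives $\mathbb EX(e^L)=cL+O(\ln L)$.

Fix $\ell\ge2$. We couple $X(e^{k\ell})$ with a sum of $k$ independent copies of $X(e^\ell)$, and write $\delta_k$ for the standard deviation of the difference. To do so, apply Lemma 8 with $k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$, and continue independently in the two parts. Then
$$\delta_k\le(\delta_{k_1}^2+\delta_{k_2}^2)^{1/2}+O(\ln(k\ell)),$$
and so $\delta_k/\sqrt k\le\max_i\delta_{k_i}/\sqrt{k_i}+O(\ln(k\ell)/\sqrt k)$. Since $k_i\le2k/3$, summing gives $\delta_k=O(\sqrt k\,\ln\ell)$.

Let $\sigma(L)^2=\operatorname{Var}X(e^L)/L$, a continuous function of $L$. We have shown that $|\sigma(k\ell)-\sigma(\ell)|=O(\ln\ell/\sqrt\ell)$. As $L\to\infty$ with $\ell$ fixed, we can write $L=k\ell'$ with $\ell'\to\ell$. It follows that $\sigma(L)$ converges to a limit $\sigma$.

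Moreover, $(X(e^L)-\mathbb EX(e^L))/\sqrt L$ is within $O(\ln\ell/\sqrt\ell)$, in mean square norm, of a normalized sum of $k$ independent copies of $X(e^{\ell'})$. By Lemma 2 and Lyapunov's theorem, this sum is asymptotically normal with variance $\sigma(\ell)^2$. Letting $\ell\to\infty$ proves the limit theorem for $X$. It transfers to $R_n$, which can be coupled to lie between $X(n/2)$ and $X(2n)$ with probability tending to 1.

It remains to prove that $\sigma>0$. Let $D_z$ be the change in $X(t)$ when a point $z$ is added. The first term of the chaos expansion [12] gives
$$\operatorname{Var}X(t)\ge\int(\mathbb ED_z)^2\,dz.$$
Always $D_z\le1$. We claim that $D_z=-1$ if $z$ precedes two minimal points $q,q'$ of the configuration. Consider an antichain $A$ after $z$ is added. If $z\in A^-$, then $|A|-|A^-|\le X(t)-1$. Otherwise $(A\setminus\{z\})\cup\{q,q'\}$ is an antichain of the original configuration. It has more points than $A$ and no more predecessors, so again $|A|-|A^-|\le X(t)-1$. Lemma 1 proves the claim.

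Choose a large $K$ and then a small $\varepsilon$ such that, with probability at least $3/4$, the square $[0,K]^2$ has two minimal points and no point with a coordinate below $\varepsilon$. Rescaling the axes while preserving area shows that $\mathbb ED_z\le-1/2$ for all $z=(x,y)$ with $\varepsilon K\le x\le\varepsilon t/K$ and $y\le\varepsilon^2/x$. This region has area $\varepsilon^2\ln(t/K^2)$. Hence $\sigma^2\ge\varepsilon^2/4$. ∎

## 4. Heapable Subsequences

We now turn to worst-case sequences. Call the heaps considered so far *min-heaps*, and define *max-heaps* by reversing the order of values. These are the increasing and decreasing heapable subsequences of [6]. A sequence of distinct numbers is *$M$-free* if it contains no heap of either kind with more than $M$ nodes. Let $N(M)$ be the greatest length of an $M$-free sequence. The Erdős–Szekeres theorem [9] gives $N(M)\le M^2$.

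**Theorem 3.** *$N(M)=M\lg M+O(M\sqrt{\lg M})$. Consequently, every sequence of $n$ distinct numbers contains a min-heap or a max-heap with $(1-o(1))\,n/\lg n$ nodes, and the constant 1 is best possible.*

Say that a min-heap *supports* a set $S$ if all its nodes are earlier and smaller than all elements of $S$. A max-heap supports $S$ if all its nodes are earlier and larger. The empty heap has one free slot and supports every set. The following three claims concern an $M$-free sequence, and each has a mirror image with the order of values reversed.

**Claim 3.** *Suppose a min-heap with $a$ free slots supports $S$. Then any family of at most $a$ disjoint increasing subsequences of $S$ has at most $M$ elements in total. Every subset of $S$ with more than $M$ elements contains a decreasing subsequence of length greater than $a$.*

*Proof.* The increasing subsequences can be attached at the free slots. The second assertion follows from the first by Dilworth's theorem. ∎

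Fix an integer $K$ with $\sqrt M\le K\le M$, and put $Z=M\lg(M/K)+6M$.

**Claim 4.** *If a min-heap with at least $K$ free slots supports $S$, then $|S|\le Z$.*

*Proof.* Repeatedly remove from $S$ an increasing subsequence of length greater than $M/K$. By Claim 3, fewer than $K$ are removed, and they have at most $M$ elements in total. What remains can be partitioned into $k\le M/K\le\sqrt M$ decreasing subsequences. Remove the first $k$ elements of each, at most $M$ in all, and call the rest $S'$.

Each element of $S'$ ends a decreasing subsequence of length greater than $k$. This subsequence is a max-heap that supports the later, smaller elements of $S'$. Those elements are covered by $k$ decreasing subsequences, so by Claim 3 there are at most $M$ of them.

Now grow the min-heap in rounds. If it has $a$ free slots, fill them with the first $a$ remaining elements of $S'$. Discard the at most $M$ remaining elements that are smaller than the largest one inserted. The heap then has $2a$ free slots and supports what is left.

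A heap has at most $M+1$ free slots, so there are at most $\lg(M/K)+1$ rounds. At most $M$ elements are inserted in total, and at most $M$ remain when no further round is possible. Adding up these counts gives $|S|\le Z$. ∎

Let $T$ consist of the last $\lfloor2Z\rfloor+1$ elements of the sequence, and let $S_0$ be the rest. (A shorter sequence already satisfies (6) below.) Fix an integer $\ell\ge1$. An element of $S_0$ is *low* if at most $M+\ell$ later elements of $S_0$ are smaller than it. It is *high* if at most $M+\ell$ later elements of $S_0$ are larger. It is *central* if it is neither.

**Claim 5.** *Any window of at most $\ell$ consecutive elements of $S_0$ contains at most $N(K)$ central elements.*

*Proof.* Otherwise the central elements of the window contain a heap $H$ with more than $K$ nodes. By symmetry, assume it is a max-heap. Its smallest node is central, so $H$ supports more than $M$ elements of $S_0$ after the window. By Claim 3, these contain an increasing subsequence $I$ of length greater than $K$.

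All of $I$ lies below all of $H$. So every element of $T$ is supported by the max-heap $H$ or by the min-heap $I$. Claim 4 gives $|T|\le2Z$, a contradiction. ∎

*Proof of Theorem 3.* The lower bound is the construction of [6]. Take $\lfloor\lg(M+1)\rfloor$ decreasing blocks of length $M$, each above the previous one. A max-heap lies in a single block. A min-heap has at most $\lfloor\lg(M+1)\rfloor$ levels, and hence at most $M$ nodes.

For the upper bound, let $M$ be large and take an $M$-free sequence of length $n$. We count the non-central elements of $S_0$ by consuming them in rounds. The set $S$ of remaining elements is always supported both by a min-heap with $a$ free slots and by a max-heap with $b$ free slots. Initially $a=b=1$. Put $h=2^{\lceil\sqrt{\lg M}\rceil}$, and continue while $|S|\ge6M$.

*Slow rounds: $\min(a,b)<h$.* The first $a+b-1$ elements of $S$ include $a$ low ones or $b$ high ones. In the first case, put $a$ low ones in the free slots of the min-heap, which doubles $a$. Remove the first $a+b-1$ elements from $S$, together with the at most $M+\ell$ later elements that are smaller than the largest one inserted. The second case is symmetric.

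Each slow round doubles $ab$ and starts with $ab\le(M+1)h$. So there are at most $\lg M+O(\sqrt{\lg M})$ slow rounds. The quantity $\max(a,b)$ is a power of two, is at most $M+1$, and keeps any one value for at most $\lg h+1$ slow rounds. Hence the sum of $a+b$ over the slow rounds is $O(M\sqrt{\lg M})$.

*Fast rounds: $\min(a,b)\ge h$.* By symmetry, assume that $3M$ of the first $6M$ elements of $S$ are low. From these, extract $a$ disjoint increasing subsequences of length $h$, one at a time. This is possible by Claim 3. Applied to the min-heap, it shows that at most $M$ elements have been extracted at any stage. Applied to the max-heap, it supplies the next subsequence.

Attach these subsequences to the min-heap, which multiplies $a$ by more than $h$. Remove the first $6M$ elements of $S$, and at most $M+\ell$ more as before. There are at most $2\lg(M+1)/\lg h=O(\sqrt{\lg M})$ fast rounds.

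Adding the removed elements, the final remainder, the central elements and $T$, we obtain
$$n\le(M+\ell)\big(\lg M+O(\sqrt{\lg M})\big)+N(K)\,(n/\ell+1)+2Z+1.\tag{6}$$

We use (6) twice. First take $K=\lceil\sqrt M\rceil$ and $\ell=4M$. Then $N(K)\le K^2\le2M$, and (6) gives $N(M)=O(M\lg M)$.

Now take $K=\lceil M/\lg^3M\rceil$ and $\ell=\lceil M/\lg M\rceil$. By the bound just proved, $N(K)=O(M/\lg^2M)$ and $n/\ell=O(\lg^2M)$. Also $Z=O(M\lg\lg M)$. So (6) gives $n\le M\lg M+O(M\sqrt{\lg M})$.

The heap size guaranteed in every sequence of length $n$ is the least $M$ with $N(M)\ge n$. This is $(1+o(1))\,n/\lg n$. ∎

## 5. Open Problems

- Is $\psi$ nonconstant? We expect that it is. A similar question about a periodic function is open in the work of Green and Sawhney [10] on permutations that fix a $k$-set.
- Can the factor $e^{O((\ln\ln n)^3)}$ be determined, giving an asymptotic equivalent for $p_n$?
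- Is $\Phi$ strictly concave? This would force the two subtrees of the root to divide the hyperbola evenly. It would be a first step toward a limit shape for random heapable permutations.
- Do the constants $c$ and $\sigma$ have closed forms?
- Is $N(M)=M\lg M+O(M)$?
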